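\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Lc}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{\mathbf 1}
\newcommand{\Zt}{\widetilde Z}
\newcommand{\Pb}{\overline\Phi}

\title{The exact condition for a distribution-uniform and\\ time-uniform central limit theorem}
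\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when Student's statistic, monitored at every sample size $k\ge m$, behaves like a normalized Gaussian random walk uniformly over a family $\Pc$ of distributions. Let $\delta_n(P)$ be the truncated Lyapunov ratio whose convergence to zero characterizes ordinary asymptotic normality. We prove that crossing probabilities converge to their Gaussian values, uniformly over all boundaries and all $P\in\Pc$, if and only if $\sup_{P}\sum_{j\ge0}\exp\{-\eps/\delta_{2^jm}(P)\}\to0$ for every $\eps>0$. Uniform integrability of the standardized second moment is enough, but no variance needs to exist. We then show that no other estimator does better. On the family defined by $\delta_n\le d_n$, such a limit theorem holds for some estimator whose standard error is at most a constant times the usual one if and only if $d_n\log\log n\to0$. At a fixed sample size, $d_n\to0$ suffices.
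\end{abstract}

\tableofcontents

\section{Introduction}

Wald asked for a strong law that is uniform over a family of distributions, since a statistician does not know which member of the family produced the data. Chung \cite{chung} supplied one, and Waudby-Smith, Larsson and Ramdas \cite{wlr} found the exact condition. Here is their result for variables with a mean.

\begin{theorem*}[\cite{chung,wlr}]
Let $1\le q<2$, let $X_1,X_2,\dots$ be i.i.d.\ with law $P\in\Pc$ and mean $\mu$, and put $S_k=\sum_{i\le k}(X_i-\mu)$. Then $\sup_{P\in\Pc}P(\sup_{k\ge m}k^{-1/q}|S_k|\ge\eps)\to0$ for every $\eps>0$ if and only if $|X_1-\mu|^q$ is uniformly integrable over $\Pc$.
\end{theorem*}

A strong law gives consistency but no error bars. The statistical goal described in \cite[\S3.1]{wlr} is a \emph{confidence sequence}: intervals that cover $\mu$ at all times $k\ge m$ at once, with a prescribed limiting probability, uniformly in $\Pc$. Such intervals are calibrated by a Gaussian computation. They therefore rest on a central limit theorem (CLT) that is uniform both in time and in the distribution.

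Let $\bar X_k$ and $\hat\sigma_k^2$ be the sample mean and the unbiased sample variance, and let $V_k=\sum_{i\le k}(X_i-\mu)^2$. Student's statistic, the self-normalized sum and their Gaussian counterpart are
\[
T_k=\frac{\bar X_k-\mu}{\hat\sigma_k/\sqrt k},\qquad U_k=\frac{S_k}{\sqrt{V_k}},\qquad Z_k=\frac{N_1+\dots+N_k}{\sqrt k},
\]
where the $N_i$ are independent standard Gaussians.

\begin{definition}[Time-uniform CLT over a family]
A \emph{boundary} is a sequence of intervals $I_k=[\alpha_k,\beta_k]$ with $-\infty\le\alpha_k\le\beta_k\le\infty$. For a sequence $\Theta=(\Theta_k)$ of random variables, put
\[
D_m(\Theta;P)=\sup_{(I_k)}\big|P(\Theta_k\in I_k\ \ \forall k\ge m)-\PP(Z_k\in I_k\ \ \forall k\ge m)\big|.
\]
We say that $\Theta$ \emph{satisfies the time-uniform CLT over $\Pc$} if $\sup_{P\in\Pc}D_m(\Theta;P)\to0$ as $m\to\infty$.
\end{definition}

This is the Kolmogorov distance for the whole future trajectory. It covers single looks, group sequential designs, mixture boundaries and iterated logarithm boundaries, and the boundary may depend on $m$.

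For a single look the answer is classical: $T_n$ is asymptotically standard normal exactly when $P$ is in the domain of attraction of the normal law \cite{ggm}; see \cite{llssx} for triangular arrays. For sequential monitoring, the results we know of concern restricted classes of boundaries. Robbins and Siegmund \cite{rs} treated regular boundaries for a fixed law with finite variance, and Nagaev \cite{nagaev} and Sakhanenko \cite{sakh} obtained rates for Lipschitz boundaries. Cs\"org\H o, Szyszkowicz and Wang \cite{csw} proved the Darling--Erd\H os theorem and the Kolmogorov--Erd\H os test for $U_k$, for a fixed law and under growth conditions on its truncated second moment. Asymptotic confidence sequences are developed in \cite{waskr,bkl,mw,gl}. The closest distribution-uniform result is that of Waudby-Smith, Kennedy and Ramdas \cite{wkr}. It covers the Robbins--Siegmund boundaries when the $(2+\eta)$th moments are bounded and the variances are bounded below, by way of the uniform strong approximation in \cite{wlr2}. Three questions remain.
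\begin{enumerate}[(i)]
\item Does Student's statistic satisfy the time-uniform CLT under second moments alone?
\item What is the necessary and sufficient condition on $\Pc$?
\item When that condition fails, can a better estimator restore the Gaussian approximation?
\end{enumerate}
Corollary \ref{cor:two} answers (i) affirmatively and Theorem \ref{thm:main} answers (ii). Theorem \ref{thm:imp} answers (iii) negatively, for families defined by a bound on the following quantity.

\begin{definition}[Truncated Lyapunov ratio]
Let $q(y)=\min(y^2,|y|)$ and $\rho(y)=\min(|y|^3,|y|)$. For $t>0$, put
\[
Q(t)=\E_P\,q\Big(\frac{X-\mu}t\Big),\qquad R(t)=\E_P\,\rho\Big(\frac{X-\mu}t\Big),\qquad \delta(t)=\frac{R(t)}{Q(t)}\in(0,1].
\]
Let $b_n$ be the unique solution of $nQ(b_n)=1$, and set $\delta_n(P)=\delta(b_n)=nR(b_n)$.
\end{definition}

The sequence $b_n$ is Klass's normalizer \cite{klass}. The ratio $\delta_n$ is unchanged by shifting or rescaling the data, and it is of order $n^{-1/2}$ under a third moment. For a single law, $\delta_n\to0$ is another way of saying that $P$ is in the domain of attraction of the normal law.

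\begin{remark}[On estimating the variance]
Studentizing is essential to (i). For $S_k/\sqrt{k\operatorname{Var}X}$, a time-uniform CLT would imply the Darling--Erd\H os theorem. Einmahl \cite{einmahl} showed that this theorem fails for some laws with finite variance.
\end{remark}

\begin{remark}[On the method]
A boundary at height $x$ is sensitive to errors of size $1/x$, and arbitrarily large heights matter on an infinite horizon. Strong approximations under two moments are too coarse for this. We use instead Lindeberg's replacement method, in a form that gives \emph{relative} errors for rare crossings. Its smoothing step borrows from Krylov's analysis of finite difference schemes \cite{krylov}. The tilt $e^{y-y^2/2}$ and the treatment of large observations by Cauchy--Schwarz come from the theory of self-normalized large deviations \cite{jsw,wang}. The unobserved atoms in the proof of Theorem \ref{thm:imp} go back to Bahadur and Savage \cite{bs}.
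\end{remark}

\subsection{Notation and conventions}
\begin{itemize}
\item Every law considered is nondegenerate and has a finite mean. Except in Section \ref{sec:imp}, the proofs take $\mu=0$.
\item We use $0/0=0$ and $y/0=\pm\infty$ for $y\ne0$, and we always take $m\ge2$.
\item $\Phi$ and $\varphi$ are the standard normal distribution function and density, and $\Pb=1-\Phi$.
\item $C$ and $c$ denote positive absolute constants that may change from line to line.
\item A \emph{look} is a time at which a statistic is compared with the boundary.
\end{itemize}

\subsection{Outline and summary of contributions}
\begin{itemize}
\item Section \ref{sec:main} states the characterization and the impossibility theorem, and outlines their proofs.
\item Section \ref{sec:app} derives distribution-uniform confidence sequences and laws of the iterated logarithm.
\item Section \ref{sec:tools} develops the replacement principle and the other tools.
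\item Section \ref{sec:proofs} completes the proofs.
\end{itemize}

\section{Distribution-uniform and time-uniform central limit theorems}\label{sec:main}

Define, with $\inf\emptyset=\infty$,
\[
\Lambda_m(P)=\inf\Big\{\lambda>0:\ \sum_{j\ge0}\exp\{-\lambda/\delta_{2^jm}(P)\}\le\tfrac12\Big\}.
\]

\begin{theorem}[The time-uniform CLT for Student's statistic]\label{thm:main}
Let $\Theta$ be either $T$ or $U$.
\begin{enumerate}[(i)]
\item For every $P$ and $m$, we have $D_m(\Theta;P)\le C\Lambda_m(P)^{1/20}$.
\item $\Theta$ satisfies the time-uniform CLT over $\Pc$ if and only if
\begin{equation}\label{eq:crit}
\lim_{m\to\infty}\ \sup_{P\in\Pc}\ \sum_{j\ge0}\exp\Big\{-\frac{\eps}{\delta_{2^jm}(P)}\Big\}=0\qquad\text{for every }\eps>0.
\end{equation}
\end{enumerate}
\end{theorem}

Condition \eqref{eq:crit} has the shape of Prokhorov's criterion for the strong law \cite{prok}, with Lyapunov ratios in place of variances. It is new even for a single law. If $P(|X|>t)\asymp t^{-2}$, then the variance is infinite, $\delta_n\asymp1/\log n$, and \eqref{eq:crit} holds. If $P(|X|>t)\asymp t^{-2}\exp(\log t/\log\log t)$, then $\delta_n\asymp1/\log\log n$, so $T_n$ is asymptotically normal but \eqref{eq:crit} fails.

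\begin{proof}[Proof outline of Theorem \ref{thm:main}]
For (i), we cut time into dyadic blocks and replace the pairs $(X_i,X_i^2)$ one at a time by Gaussian increments. Proposition \ref{prop:lind} bounds the error by a small multiple of the sum, over blocks, of the probability of nearly crossing there. That bound can be iterated, which controls these probabilities by Gaussian ones (Lemma \ref{lem:dom}). Once the Gaussian probabilities add up to a large number, crossing is nearly certain and later blocks do not matter.

For the necessity in (ii), boundaries with two looks first force $\delta_n\to0$ uniformly. If \eqref{eq:crit} fails, there are a large height $x$ and many sample sizes at which one tail of $U_n$ beyond $x$ is smaller than $\Pb(x)$ by a fixed factor (Lemma \ref{lem:tail}). A boundary that pools these sample sizes detects the deficit.
\end{proof}

\begin{remark}[Finite horizons]\label{rem:finite}
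If all looks occur before time $2^{J+1}m$, the proof of (i) uses only the terms $j\le J$ in the definition of $\Lambda_m$. With $J=0$, it shows that $\sup_P\delta_m(P)\to0$ suffices for the ordinary CLT to hold uniformly.
\end{remark}

We now allow arbitrary estimators. For a constant $K\ge1$, a \emph{studentized estimator of width $K$} is a sequence
\[
\Theta_k=\frac{\hat\theta_k-\mu}{s_k},\qquad 0\le s_k\le K\hat\sigma_k/\sqrt k,
\]
where $\hat\theta_k$ and $s_k$ are measurable functions of $X_1,\dots,X_k$ and of independent randomization. These functions may depend on $m$. The bound on $s_k$ rules out burying the data under artificial Gaussian noise.

\begin{theorem}[No estimator does better]\label{thm:imp}
There is an absolute constant $C_0$ with the following property. Let $(d_n)$ be nonincreasing with $d_n\ge C_0n^{-1/4}$, and let $\Pc_d=\{P:\delta_n(P)\le d_n\text{ for all }n\}$. The following are equivalent.
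\begin{enumerate}[(i)]
\item $d_n\log\log n\to0$.
\item Student's statistic satisfies the time-uniform CLT over $\Pc_d$.
\item For some $K$, some studentized estimator of width $K$ satisfies the time-uniform CLT over $\Pc_d$.
\end{enumerate}
\end{theorem}

By Remark \ref{rem:finite}, inference at a fixed sample size over $\Pc_d$ needs only $d_n\to0$. The cost of monitoring forever is therefore exactly a factor $\log\log n$, whichever estimator is used. The lower bound on $d_n$ only keeps $\Pc_d$ from being too small.

\begin{proof}[Proof outline of Theorem \ref{thm:imp}]
The substance is (iii)$\Rightarrow$(i). At each of many widely separated sample sizes, a coin decides whether the law has a rare atom at that scale. The atom is usually still unobserved at that time, but it moves the mean. An estimator cannot then have Gaussian tails both at the scales that carry an atom and at those that do not.
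\end{proof}

\section{Applications to anytime-valid inference}\label{sec:app}

\subsection{Confidence sequences under two moments}

\begin{corollary}\label{cor:two}
Let $P$ have finite variance and put $Y=(X-\mu)/\sqrt{\operatorname{Var}X}$. For $\Theta\in\{T,U\}$,
\[
D_m(\Theta;P)\le CL_m^{1/20},\qquad\text{where}\quad L_m=\E_P\big[Y^2\min(1,|Y|/\sqrt m)\big].
\]
In particular, \eqref{eq:crit} and the time-uniform CLT hold over every family over which $Y^2$ is uniformly integrable.
\end{corollary}

\begin{proof}
We may assume $X=Y$ and $L_m\le1/4$. For $n\ge m$,
\[
nQ(\sqrt n/2)\ge4\,\E Y^2\1\{|Y|\le\sqrt m/2\}\ge4(1-2L_m)\ge1 .
\]
Hence $b_n\ge\sqrt n/2$ and $\delta_n\le8\,\E\min(|Y|^3/\sqrt n,|Y|\sqrt n)$. Summing two geometric series gives $\sum_j\delta_{2^jm}\le CL_m$. Since $e^{-\lambda/\delta}\le\delta/\lambda$, the series in \eqref{eq:crit} is at most $CL_m/\eps$ and $\Lambda_m\le CL_m$.
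\end{proof}

Under \eqref{eq:crit}, every Gaussian design can be used unchanged. Suppose that $\PP(|Z_k|\le g_k^{(m)}\ \forall k\ge m)\to1-\gamma$. Then
\[
\lim_{m\to\infty}\sup_{P\in\Pc}\Big|P\big(|\bar X_k-\mu|\le g^{(m)}_k\hat\sigma_k/\sqrt k\ \ \forall k\ge m\big)-(1-\gamma)\Big|=0 .
\]
The choice $g_k^{(m)}=\sqrt{a+\log(k/m)}$ gives the confidence sequence of \cite{wkr}, with no moment beyond the second. The same conclusion holds for a parameter defined by an estimating equation $\E_P f(X,\theta(P))=0$. It is enough to apply the theorem to the laws of $f(X,\theta(P))$ and to invert the test, and no smoothness of $f$ is needed.

\subsection{Almost sure laws}

\begin{corollary}
Assume \eqref{eq:crit}. For every boundary and every $P\in\Pc$,
\[
P(T_k\notin I_k\text{ infinitely often})=\PP(Z_k\notin I_k\text{ infinitely often}).
\]
Moreover, for every $\eta>0$,
\[
\lim_{m\to\infty}\sup_{P\in\Pc}P\Big(\Big|\sup_{k\ge m}\frac{T_k}{\sqrt{2\log\log k}}-1\Big|>\eta\Big)=0 .
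\]
\end{corollary}

\begin{proof}
For the first claim, let $m\to\infty$ in the definition of $D_m$. For the second, apply Theorem \ref{thm:main} to the boundaries $[-\infty,(1\pm\eta)\sqrt{2\log\log k}]$ and use the Gaussian law of the iterated logarithm.
\end{proof}

Ruf and Waudby-Smith \cite{rw} proved the upper half of the second claim when $Y^2$ is uniformly integrable.

\section{Tools for comparing crossing probabilities}\label{sec:tools}

We use the following elementary facts. For $\lambda\ge1$,
\begin{equation}\label{eq:reg}
\lambda^{-2}\le\frac{Q(\lambda t)}{Q(t)}\le\lambda^{-1},\qquad \lambda^{-3}\le\frac{R(\lambda t)}{R(t)}\le\lambda^{-1},\qquad Q\le R+R^{2/3}.
\end{equation}
The function $\sigma^2(t):=t^2Q(t)=\E\min(X^2,t|X|)$ is nondecreasing and absolutely continuous, and almost everywhere
\begin{equation}\label{eq:der}
(\sigma^2)'(t)=\E|X|\1\{|X|>t\}\le tR(t).
\end{equation}

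\subsection{Gaussian random walks}

\begin{lemma}\label{lem:gauss}
Let $(G_k)$ have independent centered Gaussian increments, with $v_k=\operatorname{Var}G_k>0$.
\begin{enumerate}[(a)]
\item Let $k\le k'$. If the event $E$ depends on $(G_l)_{l\le k}$ and $E'$ depends on $(G_l)_{l\ge k'}$, then
\[
|\PP(E\cap E')-\PP(E)\PP(E')|\le\sqrt{v_k/v_{k'}}\,\sqrt{\PP(E)\PP(E')}.
\]
\item Let $B$ be a finite set of times $l\ge n$ with $v_l\le9v_n$, and let $E(h)=\{G_l/\sqrt{v_l}>\beta_l-h\text{ for some }l\in B\}$. If $g\ge1$ and $p\ge\max\{\PP(E(0)),\Pb(g)\}$, then $\PP(E(h))\le e^{6gh}p$ for all $h\ge0$.
\item Let $k_{i+1}/k_i\ge\Gamma\ge4$, let $E_i$ depend on $Z_{k_i}$, and put $s=\sum_i\PP(E_i)$. Then
\[
s-s^2/2-2s\Gamma^{-1/2}\le\PP\Big(\bigcup_iE_i\Big)\le s.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The Markov property reduces (a) to functions of $G_k$ and $G_{k'}$. By Gebelein's inequality \cite{geb}, their correlation is at most that of $G_k$ and $G_{k'}$. Part (c) follows from (a) and the Bonferroni inequalities.

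For (b), assume $p<1$. On $E(h)$, the walk raised by $3h\sqrt{v_n}$ from time $n$ onwards lies in $E(0)$. The Neyman--Pearson lemma gives $\PP(E(h))\le\Phi(\Phi^{-1}(p)+3h)$. Finally, $(\log\Phi)'\le\varphi(g)/\Pb(g)\le2g$ on $[-g,\infty)$.
\end{proof}

\subsection{A choice of scales}\label{sec:scales}

Until the end of Section \ref{sec:dom}, fix $P$, $m$ and $\eps\le\eps_0$ with $\Lambda_m(P)<\eps^{10}$. Here $\eps_0$ is a small absolute constant. Let $n_j=2^jm$ and $B_j=\{n_j,\dots,n_{j+1}-1\}$ for $j\ge0$. Define $r_k$ by $kR(r_k)=\eps$, and put
\[
\sigma_k^2=\sigma^2(r_k),\qquad v_k=\sum_{i\le k}\sigma_i^2,\qquad \tau_j=r_{n_j},\qquad x_j^2=n_jQ(\tau_j)=\frac{n_j\sigma_{n_j}^2}{\tau_j^2}.
\]
In block $B_j$ we shall resolve $S_k$ to within $\tau_j$, and hence $U_k$ to within about $1/x_j$.

\begin{lemma}\label{lem:scales}
For every $j$, the following hold.
\begin{enumerate}[(a)]
\item $2^{1/3}\le\tau_{j+1}/\tau_j\le2$, and $\sigma_k^4/\tau_j^4\le C\eps/n_j\le1$ for $k\le n_{j+1}$.
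\item $\eps^{-3}/2\le x_j^2\le n_j^{1/3}$, and $\sum_{j}\exp(-\eps^2x_j^2/50)\le\eps$.
\item The numbers $e_{k,j}=|\sigma_k^2-\sigma_{n_j}^2|/\tau_j^2$ satisfy $\sum_{k\le n_{j+1}}e_{k,j}\le C\eps$ and $\sum_{k\le n_{j+1}}e_{k,j}^2\le C\eps^2/n_j$.
\item For $n_j\le l\le n_{j+1}$, we have $|v_l-l\sigma_{n_j}^2|\le C\eps\tau_j^2$ and $x_j^2\tau_j^2/2\le v_l\le3x_j^2\tau_j^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) and the upper bound on $x_j$ follow from \eqref{eq:reg}, which gives $Q(\tau_j)\le2(\eps/n_j)^{2/3}$ and $\sigma^2(2t)\le2\sigma^2(t)$.

By assumption, $\sum_j\exp(-\eps^{10}/\delta_{n_j})\le1/2$, so $\delta_{n_j}\le2\eps^{10}$. Suppose $x_j^2\le y$ with $y\ge1$. Then $Q(\tau_j)\le yQ(b_{n_j})\le Q(b_{n_j}/y)$, so $\tau_j\ge b_{n_j}/y$ and $\eps=n_jR(\tau_j)\le y^3\delta_{n_j}$. This gives the lower bound on $x_j$.

Next suppose $x_j^2\le2^h$ and $j\ge h$. Then $\tau_j\ge b_{n_{j-h}}$, so $\eps\le2^h\delta_{n_{j-h}}$. At most $\exp(2^h\eps^9)$ indices satisfy this inequality. The series in (b) is therefore at most
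\[
\sum_{h:\,2^h\ge\eps^{-3}/2}\big(h+e^{2^h\eps^9}\big)e^{-2^h\eps^2/100}\le\eps .
\]

For $i\le k$ and $r_i\le t\le r_k$, we have $R(t)\le\min\{\eps/i,\ (r_k/t)^3\eps/k\}$. Integrating \eqref{eq:der} and splitting the integral at $t=r_k(i/k)^{1/3}$ gives
\[
0\le\sigma_k^2-\sigma_i^2\le\tfrac32\,\eps\,r_k^2\,k^{-2/3}i^{-1/3}.
\]
Thus $e_{k,j}\le C\eps\,n_j^{-2/3}k^{-1/3}$ for $k\le n_{j+1}$, which proves (c). Part (d) follows from (b) and (c).
\end{proof}

\subsection{A replacement principle with relative error}

Consider the independent planar increments $\xi_i=(X_i,X_i^2)$ and $\eta_i=(\sigma_iN_i,\sigma_i^2)$. The $k$th \emph{hybrid path} uses the data up to time $k$ and Gaussians afterwards:
\[
W^k_l=\sum_{i\le\min(k,l)}\xi_i+\sum_{k<i\le l}\eta_i .
\]
Thus $W^k_l=(S_l,V_l)$ for $l\le k$, and $W^0_l=(G_l,v_l)$ with $G_l=\sum_{i\le l}\sigma_iN_i$. Write $\Zt_l=G_l/\sqrt{v_l}$.

Let $\Box_j=[-\tau_j,\tau_j]\times[-\tau_j^2,\tau_j^2]$. For an open set $O_l\subset\RR^2$ attached to a time $l\in B_j$, and for an integer $a\ge0$, define the open sets
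\begin{align*}
O_l^{+a}&=O_l+a\Box_j,\qquad\qquad O_l^{-a}=\{w:\ w+a\Box_j\subset O_l\},\\
O_l^{[a]}&=\Big\{w:\ w+\sum_{i=1}^a(y_i,y_i^2)\in O_l^{+a}\text{ for some }y_1,\dots,y_a\in\RR\Big\}.
\end{align*}
The last enlargement allows $a$ extra observations of arbitrary size. Note that $O^{+a}\subset O^{[a]}$ and $(O^{[a]})^{[a']}=O^{[a+a']}$.

Fix $J<\infty$, and take the looks to be the times in $B_0\cup\dots\cup B_J$. Put
\[
\pi_k(O)=\PP(W_l^k\in O_l\text{ for some look }l),\qquad \pi^*_j(O)=\max_k\PP(W^k_l\in O_l\text{ for some }l\in B_j).
\]

\begin{proposition}\label{prop:lind}
For all open sets $(O_l)$ and all $k$,
\[
\pi_0(O^{-10})-\mathrm{err}\le\pi_k(O)\le\pi_0(O^{+10})+\mathrm{err},\qquad\text{where}\quad\mathrm{err}=C\eps\sum_{j\le J}\pi_j^*(O^{[13]}).
\]
\end{proposition}

\begin{proof}
\emph{Adding noise to the future.} Fix a smooth probability density supported in $[-1,1]^2$, and let $\zeta_j$ have this density rescaled to $\Box_j$. Take the $\zeta_j$ independent of each other and of everything else. For $l\in B_j$ put $\Xi_l=\zeta_0+\dots+\zeta_j$. By Lemma \ref{lem:scales}(a), $\Xi_l\in5\Box_j$.

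Let $O'$ be either $O^{+5}$ or $O^{-5}$, and define
\[
H_k=\PP\big(W_l^k\in O_l\text{ for some look }l\le k,\ \text{ or }\ W^k_l+\Xi_l\in O_l'\text{ for some look }l>k\big).
\]
Define $H_k'$ in the same way, with $l<k$ and $l\ge k$ in place of $l\le k$ and $l>k$. If $O'=O^{+5}$, then
\[
\pi_k(O)\le H_k\le H_k'\qquad\text{and}\qquad H_0\le\pi_0(O^{+10}).
\]
If $O'=O^{-5}$, these inequalities are reversed, with $O^{-10}$ in place of $O^{+10}$. By telescoping, it suffices to show that $\sum_{k\ge1}|H_k'-H_{k-1}|\le\mathrm{err}$.

Let $F_k(w)$ be the probability that $w+\eta_{k+1}+\dots+\eta_l+\Xi_l\in O'_l$ for some look $l\ge k$. Conditioning on $X_1,\dots,X_{k-1}$ gives
\begin{equation}\label{eq:swap}
|H'_k-H_{k-1}|\le\E\,\Big|\big(\E F_k(w+\xi_k)-\E F_k(w+\eta_k)\big)\big|_{w=(S_{k-1},V_{k-1})}\Big| .
\end{equation}

\emph{Splitting by the last crossing.} Write $F_k=\sum_jF_{k,j}$, where $F_{k,j}(w)$ is the probability that the last such look lies in $B_j$. Only blocks with $n_{j+1}>k$ contribute. Fix one of them, write $F=F_{k,j}$ and $\tau=\tau_j$, and put
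\[
\Ec_a(w)=\PP\big(w+\eta_{k+1}+\dots+\eta_l\in O_l^{[a]}\text{ for some }l\in B_j,\ l\ge k\big).
\]
Then $\Ec_a(w+z)\le\Ec_{a+1}(w)$ whenever $z\in\Box_j$ or $z=(y,y^2)$.

The event defining $F$ involves only looks $l\ge n_j$, so it depends on $w$ and $\zeta_j$ only through $w+\zeta_j$. Hence $F(w)=\E f(w+\zeta_j)$ for a function $f$ with $0\le f\le\Ec_{10}$. Differentiating the density of $\zeta_j$ gives, for $w=(s,v)$,
\begin{equation}\label{eq:deriv}
|\partial_s^i\partial_v^{i'}F(w)|\le C\tau^{-i-2i'}\Ec_{11}(w),\qquad 0\le i+i'\le4 .
\end{equation}

\emph{One replacement.} Let $\Lc=\frac12\partial_s^2+\partial_v$. For every real $y$,
\[
\big|F(w+(y,y^2))-F(w)-y\,\partial_sF(w)-\tau^2q(y/\tau)\Lc F(w)\big|\le C\rho(y/\tau)\,\Ec_{12}(w).
\]
For $|y|\le\tau$ this is Taylor's formula in $y$. For $|y|>\tau$, each of the four terms is bounded separately by \eqref{eq:deriv}. Since $\E X=0$ and $R(\tau)=\eps/n_j$, it follows that
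\[
|\E F(w+\xi_k)-F(w)-\sigma_{n_j}^2\Lc F(w)|\le C(\eps/n_j)\,\Ec_{12}(w).
\]
Let $\mathsf B$ be a Brownian motion. The second derivative of $u\mapsto\E F(w+(\mathsf B_u,u))$ is $\E\Lc^2F(w+(\mathsf B_u,u))$, so
\[
|\E F(w+\eta_k)-F(w)-\sigma_k^2\Lc F(w)|\le C(\sigma_k/\tau)^4\sup_{u\le\sigma_k^2}\E\,\Ec_{11}(w+(\mathsf B_u,u)).
\]
Since $\sigma_k\le\tau$, the remaining increment $(\mathsf B_{\sigma_k^2}-\mathsf B_u,\sigma_k^2-u)$ lies in $\Box_j$ with probability at least $1/2$. Hence
\[
\E\,\Ec_{12}(w+(\mathsf B_u,u))\le2\,\E\,\Ec_{13}(w+\eta_k)\qquad\text{for }0\le u\le\sigma_k^2 .
\]
Combining these bounds with Lemma \ref{lem:scales}(a),
\[
|\E F(w+\xi_k)-\E F(w+\eta_k)|\le C\big(\eps/n_j+e_{k,j}\big)\,\E\,\Ec_{13}(w+\eta_k).
\]
When $w=(S_{k-1},V_{k-1})$, the last factor has expectation at most $\pi_j^*(O^{[13]})$. Insert this in \eqref{eq:swap}, sum over $k<n_{j+1}$ using Lemma \ref{lem:scales}(c), and then sum over $j$.
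\end{proof}

\subsection{Near crossings are dominated by Gaussian crossings}\label{sec:dom}

Call a boundary \emph{clipped} if $|\alpha_l|,|\beta_l|\le\eps x_j$ for all $j$ and all $l\in B_j$. For such a boundary, put
\[
\Cc_l=\{(s,v):v<v_l/2\}\cup\{(s,v):v>0,\ s/\sqrt v\notin I_l\},\qquad p_j=\PP(\Zt_l\notin I_l\text{ for some }l\in B_j).
\]

\begin{lemma}\label{lem:dom}
For every clipped boundary and every integer $a\ge1$, we have $\pi_j^*(\Cc^{[a]})\le Ce^{30a}p_j$.
\end{lemma}

\begin{proof}
We first prove the bound for the Gaussian path $W^0$. Let $g=\min_{l\in B_j}\min(\beta_l,-\alpha_l)$, so that $p_j\ge\Pb(g)$. If $g\le\sqrt a$, then $p_j\ge ce^{-a}$ and there is nothing to prove.

Suppose that $g>\sqrt a$. Then $a\le\eps^2x_j^2$, so $a\tau_j^2\le v_l/4$ for $l\in B_j$. If $(G_l,v_l)\in\Cc_l^{[a]}$, the shifted point that lies in $\Cc_l$ has second coordinate at least $3v_l/4$. It therefore crosses one of the two ends of $I_l$, say the upper one. With $u=\sum_iy_i^2$, two applications of Cauchy--Schwarz give
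\[
G_l+a\tau_j+\sqrt{au}>\beta_l\sqrt{v_l-a\tau_j^2+u}\ge\sqrt{\beta_l^2-a}\,\sqrt{v_l-a\tau_j^2}+\sqrt{au}.
\]
Cancel $\sqrt{au}$ and divide by $\sqrt{v_l}$. Lemma \ref{lem:scales}(d) and $g\le\beta_l\le x_j$ yield
\[
\Zt_l>\beta_l-\frac a{\beta_l}-\frac{2a\beta_l}{x_j^2}-\frac{2a}{x_j}\ge\beta_l-\frac{5a}g .
\]
By Lemma \ref{lem:gauss}(b), applied to each end, $W^0$ meets $\Cc^{[a]}$ in $B_j$ with probability at most $2e^{30a}p_j$.

Now apply Proposition \ref{prop:lind} with $O_l=\Cc_l^{[a]}$ for $l\in B_j$ and $O_l=\emptyset$ otherwise. It gives
\[
\pi_j^*(\Cc^{[a]})\le Ce^{30a}p_j+C\eps\,\pi_j^*(\Cc^{[a+13]}).
\]
Iterate this inequality, using $\pi_j^*\le1$. The remainder tends to zero, and the resulting geometric series converges once $C\eps_0e^{390}\le1/2$.
\end{proof}

\subsection{The first correction to the Gaussian tail}

Let $\psi(y)=e^{y-y^2/2}-1-y$. Then $|\psi|\le C\rho$, and
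\begin{equation}\label{eq:even}
\psi(y)+\psi(-y)=2\big(e^{-y^2/2}\cosh y-1\big)\le-c\min(y^4,1).
\end{equation}
The next lemma is a one-sided variant of the expansions in \cite{jsw,wang} that does not assume a variance.

\begin{lemma}\label{lem:tail}
Let $\E X=0$, and suppose that $x^2\le nQ(t)\le x^2+1$ and $nR(t)\le1$. Then
\[
\PP(U_n\ge x)\le(1+o(1))\,\Pb(x)\exp\{n\E\psi(X/t)\},
\]
where $o(1)$ depends only on $x$ and tends to zero as $x\to\infty$.
\end{lemma}

\begin{proof}
Rescale so that $t=1$. By \eqref{eq:reg}, $n\ge x^6/8$. Let $\ell(y)=y-y^2/2$ and $M=\E e^{\ell(X)}=1+\E\psi(X)$, so that $M=1+O(1/n)$ and $M^n\le e^{n\E\psi(X)}$. Put $L=S_n-V_n/2$, and let $\widetilde\PP$ have density $e^L/M^n$.

For $\theta\in\{-1,3/8\}$, the following expansions hold uniformly in $y\in\RR$:
\[
\ell e^\ell=y+O(q),\qquad \ell^2e^\ell=q+O(\rho),\qquad|\ell|^3e^\ell=O(\rho),\qquad e^{\ell+\theta y^2}=1+y+\theta q+O(\rho).
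\]
So under $\widetilde\PP$, the sum $L$ has variance $x^2+O(1)$, and the third absolute central moments of its terms add up to $O(1)$. Also $\widetilde\E e^{\theta(V_n-x^2)}=O(1)$ for both values of $\theta$.

On $\{U_n\ge x\}$ we have $L\ge x^2/2-\Delta$, where $\Delta=(\sqrt{V_n}-x)^2/2$. We split this event according to $V_n$.

\emph{If $|V_n-x^2|\le\sqrt x$,} then $\Delta\le1/(2x)$. The contribution is at most $M^ne^{-x^2/2}\,\widetilde\E f(L-x^2/2)$ with $f(u)=e^{-u}\1\{u\ge-1/(2x)\}$. The function $f$ has bounded variation and integral $1+o(1)$. By the Berry--Esseen theorem,
\[
\widetilde\E f(L-x^2/2)\le\frac{1+o(1)}{x\sqrt{2\pi}}+O(x^{-3}).
\]
This gives the stated main term. Since $n\E\psi(X)=O(1)$, it remains to show that the other contributions are $o(\Pb(x))$.

\emph{If $|V_n-x^2|>\sqrt x$ and $V_n\le9x^2$,} then $\Delta\le(x^2-V_n)/2$ when $V_n<x^2$, and $\Delta\le(V_n-x^2)/4$ when $V_n>x^2$. The two exponential moments bound the contribution by $Ce^{-x^2/2-\sqrt x/8}$.

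\emph{If $V_n>9x^2$,} let $\nu$ be the number of $i\le n$ with $|X_i|>1$. It is binomial with mean at most $1$, so $\PP(\nu\ge x^2/100)\le1/\lceil x^2/100\rceil!=o(e^{-x^2})$. If $\nu<x^2/100$, these observations contribute at most $\sqrt{\nu V_n}\le x\sqrt{V_n}/10$ to $S_n$. Hence $\sum_iX_i\1\{|X_i|\le1\}\ge2.7x^2$. Since $\E e^{X\1\{|X|\le1\}}=1+Q(1)/2+O(R(1))$, this has probability at most $Ce^{-2.2x^2}$.
\end{proof}

\section{Proof details for Theorems \ref{thm:main} and \ref{thm:imp}}\label{sec:proofs}

We shall use the identity $T_l=\vartheta_l(U_l)$. Here $\vartheta_l(z)=z\sqrt{(l-1)/(l-z^2)}$ for $|z|<\sqrt l$, and $\vartheta_l(z)=\pm\infty$ for $\pm z\ge\sqrt l$.

\subsection{Proof details for Theorem \ref{thm:main}(i)}

It suffices to show that $D_m\le C\sqrt\eps$ in the setting of Section \ref{sec:scales}. Fix a boundary $I$. Let $I'_l=[\alpha'_l,\beta'_l]$ be obtained by projecting both ends of $I_l$ onto $[-\eps x_j,\eps x_j]$ for $l\in B_j$. Let $\Cc$ and $p_j$ refer to the clipped boundary $I'$. Put $h_j=40/x_j$ and
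\[
E_j(h)=\{\Zt_l>\beta'_l-h\text{ or }\Zt_l<\alpha'_l+h\text{ for some }l\in B_j\},\qquad E_j=E_j(0).
\]
Applying Lemma \ref{lem:gauss}(b) to each end, with $g=2\eps x_j$, gives
\begin{equation}\label{eq:anti}
\PP\big(E_j(h_j)\setminus E_j(-h_j)\big)\le C\eps p_j .
\end{equation}
We claim that, for every $J$ and for each of the three sequences $Y=U$, $Y=Z$ and $Y=(\vartheta_l(Z_l))$,
\begin{equation}\label{eq:claim}
\Big|\PP(Y_l\notin I_l\text{ for some }m\le l<n_{J+1})-\PP\Big(\bigcup_{j\le J}E_j\Big)\Big|\le C\eps\Big(1+\sum_{j\le J}p_j\Big).
\end{equation}

\paragraph{The self-normalized sum.}
By Lemma \ref{lem:scales}(d), the events that $W^0$ meets $\Cc^{+10}$ or $\Cc^{-10}$ in $B_j$ both lie between $E_j(-h_j)$ and $E_j(h_j)$. Proposition \ref{prop:lind}, Lemma \ref{lem:dom} and \eqref{eq:anti} therefore give
\[
\Big|\PP\big((S_l,V_l)\in\Cc_l\text{ for some }m\le l<n_{J+1}\big)-\PP\Big(\bigcup_{j\le J}E_j\Big)\Big|\le C\eps\sum_{j\le J}p_j .
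\]
To remove the clipping, consider the boundary $[-\eps x_j/2,\eps x_j/2]$. By the Gaussian maximal inequality, its crossing probability in $B_j$ is at most $2e^{-\eps^2x_j^2/48}$, and these numbers add up to at most $2\eps$. Apply Lemma \ref{lem:dom} to this boundary. Outside an event of probability $C\eps$, we obtain $V_l\ge v_l/2$ and $|U_l|\le\eps x_j/2$ for all $j$ and all $l\in B_j$. There, $(S_l,V_l)\in\Cc_l$ if and only if $U_l\notin I_l$. This proves \eqref{eq:claim} for $U$.

\paragraph{The two Gaussian sequences.}
For $l\in B_j$, write
\[
G_l=\sigma_{n_j}\sqrt l\,Z_l+M_l,\qquad M_l=\sum_{i\le l}(\sigma_i-\sigma_{n_j})N_i .
\]
By Lemma \ref{lem:scales}(c), $\operatorname{Var}M_l\le\sigma_{n_j}^{-2}\tau_j^4\sum_{i\le l}e_{i,j}^2\le C\eps^2\tau_j^2/x_j^2$. The maximal inequality and Lemma \ref{lem:scales}(b) show that, outside an event of probability $C\eps$,
\[
|M_l|\le\tau_j,\qquad|Z_l|\le x_j,\qquad|\Zt_l|\le\eps x_j/2\qquad\text{for all $j$ and all }l\in B_j .
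\]
There, Lemma \ref{lem:scales}(d) gives $|Z_l-\Zt_l|\le2/x_j$. Since $l\ge x_j^6$, we also have $|\vartheta_l(Z_l)-Z_l|\le1/x_j$. Thus, for both sequences, $|Y_l|<\eps x_j$, and the event of leaving $I$ in $B_j$ lies between $E_j(-h_j)$ and $E_j(h_j)$. Now \eqref{eq:anti} gives \eqref{eq:claim}.

\paragraph{The infinite horizon.}
If $\sum_jp_j\le\eps^{-1/2}$, let $J\to\infty$ in \eqref{eq:claim}. Otherwise choose $J$ with $\eps^{-1/2}<\sum_{j\le J}p_j\le\eps^{-1/2}+1$. Since $\sigma_k$ is nondecreasing, $v_{n_{j+1}}\ge2v_{n_j}$, and Lemma \ref{lem:gauss}(a) gives
\[
\operatorname{Var}\Big(\sum_{j\le J}\1_{E_j}\Big)\le C\sum_{j\le J}p_j .
\]
By Chebyshev's inequality, $\PP(\bigcup_{j\le J}E_j)\ge1-C\sqrt\eps$. By \eqref{eq:claim}, all three sequences then leave $I$ with probability at least $1-C\sqrt\eps$.

In either case, the three crossing probabilities over $k\ge m$ differ by at most $C\sqrt\eps$. This proves $D_m(U;P)\le C\sqrt\eps$. For $T$, apply this bound to the boundary $(\vartheta_l^{-1}(I_l))$, and then compare $(\vartheta_l(Z_l))$ with $Z$. \qed

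\subsection{Proof details for Theorem \ref{thm:main}(ii)}

Condition \eqref{eq:crit} implies $\sup_P\Lambda_m(P)\to0$, so sufficiency follows from (i).

For necessity, it is enough to treat $U$. Indeed, $\vartheta_l$ is an increasing bijection from $[-\sqrt l,\sqrt l]$ onto $[-\infty,\infty]$. Comparing $P$ with the standard normal law $\mathcal N$ therefore gives
\[
|D_m(T;P)-D_m(U;P)|\le D_m(T;\mathcal N)+D_m(U;\mathcal N),
\]
and the right side tends to zero by Corollary \ref{cor:two}. So assume that $D_m^*:=\sup_{P\in\Pc}D_m(U;P)\to0$.

\paragraph{Step 1: large observations are rare.}
Let $H(t)=P(|X|>t)$ and $Q_0(t)=\E\min(X^2/t^2,1)$. We claim that
\[
\eta_m:=\sup\{H(t)/Q_0(t):\ P\in\Pc,\ Q_0(t)\le1/m\}\longrightarrow0 .
\]
Fix $h\in(0,1/100)$, and take $P$ and $t$ as in the supremum. Put $n=\lfloor1/(100Q_0(t))\rfloor$ and $n'=\lfloor hn\rfloor$. Both are large when $m$ is large.

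Markov's inequality gives $P(V_n>t^2)\le1/100$. Since $\PP(|Z_n|\le1/5)>0.15$, the event $\{|U_n|\le1/5,\ V_n\le t^2\}$ has probability at least $1/10$ for large $m$.

For $n<i\le n+n'$, consider the event that $|X_i|>t$, while the other $n'-1$ observations in this window have sum of squares at most $t^2/100$ and self-normalized sum in $[-1,1]$. These events are disjoint and independent of the first $n$ observations. By the same reasoning as before, each has probability at least $H(t)/2$. On the intersection of such an event with the previous one,
\[
|U_{n+n'}|\ge\frac{|X_i|-0.3t}{\sqrt{X_i^2+1.01t^2}}\ge\frac25 .
\]
Since $\operatorname{Var}(Z_{n+n'}-Z_n)\le h$, we conclude that
\[
\frac{n'H(t)}{20}\le P\big(|U_n|\le\tfrac15,\ |U_{n+n'}|\ge\tfrac25\big)\le\PP\big(|Z_{n+n'}-Z_n|\ge\tfrac15\big)+2D_n^*\le Ch^2+2D^*_n .
\]
As $n'\ge ch/Q_0(t)$, this gives $\limsup_m\eta_m\le Ch$. The claim follows because $h$ was arbitrary.

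\paragraph{Step 2: the ratios vanish uniformly.}
Let $m$ be so large that $\eta_m\le1/4$. Let $n\ge m$ and $t\ge b_n$, so that $Q_0(t)\le Q(t)\le1/n$.

The identity $tQ_0'(t)=2H(t)-2Q_0(t)$ gives $Q_0(ty)\le y^{-3/2}Q_0(t)$ for $y\ge1$. For $y\le1$, we always have $H(ty)\le Q_0(ty)\le y^{-2}Q_0(t)$. Moreover, $H(ty)\le\eta_mQ_0(ty)$ for $y\ge\sqrt{m/n}$. Hence
\[
R(t)=\int_0^13y^2H(ty)\,dy+\int_1^\infty H(ty)\,dy\le\big(3\sqrt{m/n}+5\eta_m\big)Q(t).
\]
It follows that $\sup_{P\in\Pc}\sup_{t\ge b_n}\delta(t)\to0$ as $n\to\infty$.

\paragraph{Step 3: if \eqref{eq:crit} fails, there are many bad scales.}
Suppose that, for some $\eps_1>0$, the series in \eqref{eq:crit} stays bounded away from zero along a sequence of pairs $(m,P)$ with $m\to\infty$. All limits below are along this sequence.

Put $t_i=64^ib_m$ for $i\ge0$, and $\eps=\min(\eps_1/256,1/3)$. By \eqref{eq:reg}, each interval $[t_i,t_{i+1})$ contains at most $12$ of the points $b_{2^jm}$, and $\delta\le64\,\delta(t_i)$ on it. So $\sum_i\exp\{-4\eps/\delta(t_i)\}$ also stays bounded away from zero.

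Let $\nu(u)=\#\{i\ge0:\delta(t_i)\ge u\}$. By Step 2, $\nu(\eps2^{-h})=0$ for $h<h_0$, where $h_0\to\infty$. If $\nu(\eps2^{-h})<\exp(2^h)$ held for every integer $h$, the last series would be at most $\sum_{h\ge h_0}\exp(2^h-2^{h+1})\to0$. So, eventually, there is a smallest $h$ with $\nu(\eps2^{-h})\ge\exp(2^h)$. Set $x^2=2^h$ and $u=\eps/x^2$. Then $x\to\infty$, $\nu(u)\ge e^{x^2}$ and $\nu(2u)<e^{x^2/2}$.

Call $i\ge1$ \emph{bad} if $\delta(t_i)\ge u$ and each of $\delta(t_{i-1}),\delta(t_i),\delta(t_{i+1})$ is smaller than $2u$. There are at least $\nu(u)-3\nu(2u)-1\ge e^{x^2}/2$ bad indices.

Let $F(t)=\E\min(X^4/t^4,1)$. Splitting according to whether $|X|/t$ is below $1/64$, above $64$, or in between gives
\[
R(t)\le64F(t)+64^{-3}R(t/64)+64R(64t).
\]
We have $Q(t/64)\le64^2Q(t)$. For $t\ge b_m$, \eqref{eq:der} and $\delta\le1/2$ also give $Q(64t)\le64^{-3/2}Q(t)$. Therefore
\[
\delta(t_i)\le64F(t_i)/Q(t_i)+\delta(t_{i-1})/64+\delta(t_{i+1})/8 .
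\]
For a bad index, this yields $F(t_i)\ge uQ(t_i)/128$. The sample size $k_i=\lceil x^2/Q(t_i)\rceil\ge m$ then satisfies
\[
x^2\le k_iQ(t_i)\le x^2+1,\qquad k_iR(t_i)\le3\eps\le1,\qquad k_iF(t_i)\ge\eps/128 .
\]

\paragraph{Step 4: a boundary that detects them.}
For each bad $i$, \eqref{eq:even} and Lemma \ref{lem:tail}, applied to $X$ or to $-X$, provide a sign $\epsilon_i\in\{-1,1\}$ such that
\[
P(\epsilon_iU_{k_i}>x)\le(1+o(1))\,e^{-c\eps}\,\Pb(x),
\]
uniformly in $i$. Fix $\lambda>0$ so small that $1-\lambda/2>e^{-c\eps}$. Choose $\lceil\lambda/\Pb(x)\rceil$ bad indices that are pairwise at least $x^2$ apart. This is possible because $1/\Pb(x)\le Cxe^{x^2/2}$. By \eqref{eq:reg}, the ratios of successive chosen $k_i$ tend to infinity.

Consider the boundary that is crossed when $\epsilon_iz>x$ at one of the chosen times $k_i$. The sequence $U$ crosses it with probability at most $\lambda e^{-c\eps}+o(1)$. By Lemma \ref{lem:gauss}(c), $Z$ crosses it with probability at least $\lambda-\lambda^2/2-o(1)$. This contradicts $D_m^*\to0$. \qed

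\subsection{Proof details for Theorem \ref{thm:imp}}\label{sec:imp}

If (i) holds, then $e^{-\eps/d_n}\le(\log n)^{-2}$ for large $n$. This gives \eqref{eq:crit}, and hence (ii). Clearly (ii) implies (iii).

Suppose now that (iii) holds and (i) fails. Then $d_N\ge\eps/\log\log N$ for some $\eps\in(0,1)$ and infinitely many $N$. Let $N\to\infty$ along these values.

\paragraph{A family of laws.}
Let $a=12K$ and $\kappa=c_1\eps/a^3$, where $c_1$ is a small absolute constant. Let $\lambda>0$ be a small constant depending on $\kappa$. Put
\[
x^2=\log\log N,\qquad M=\lceil2\lambda/\Pb(x)\rceil,\qquad\Gamma=\lceil e^{x^2}\rceil,\qquad k_j=\Gamma^j,\qquad p_j=\kappa/k_j .
\]
Then $M/\Gamma\to0$, and $k_M\le\sqrt N$ for large $N$. For $\omega\in\{0,1\}^M$, set $\varsigma_1=1$ and define recursively
\[
A_j=\frac{a\varsigma_j\sqrt{k_j}}x,\qquad\varsigma_{j+1}^2=\varsigma_j^2+\omega_jA_j^2p_j(1-p_j),\qquad\Delta_j=A_jp_j=\frac{\kappa a\varsigma_j}{x\sqrt{k_j}} .
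\]
The numbers $\varsigma_j$, $A_j$ and $\Delta_j$ depend only on $\omega_1,\dots,\omega_{j-1}$. Since $\varsigma_{j+1}^2\le2\varsigma_j^2$, we have $\sum_{l>j}\Delta_l\le\Delta_j/2$.

Let $P_\omega$ be the law of $Y+\sum_{j\le M}\omega_jA_j\chi_j$, where $Y$ is standard normal, $\chi_j$ is Bernoulli$(p_j)$, and all are independent. Put $\mu_j=\sum_{l\le j}\omega_l\Delta_l$. The mean $\mu$ of $P_\omega$ satisfies
\begin{equation}\label{eq:mu}
\mu_j\le\mu\le\mu_j+\Delta_j/2 .
\end{equation}

\paragraph{Each $P_\omega$ belongs to $\Pc_d$.}
Given $n$, let $j=\#\{1\le l\le M:k_l\le x^2n\}$. Write $X-\mu=X'+X''$, where $X'$ collects $Y$ and the centered terms with index $l\le j$. Its variance is $\varsigma^2:=\varsigma_{j+1}^2$. By Rosenthal's inequality and the choice of $j$,
\[
\beta:=\frac{\E|X'|^3}{\varsigma^3}\le C\Big(1+\frac{\kappa a^3}{x^3}\min(x\sqrt n,N^{1/4})\Big),\qquad\frac{\sqrt n\,\E|X''|}{\varsigma}\le\frac{3\kappa a}{x^2},
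\]
and $X''=0$ when $n\ge N$. We claim that
\[
\delta_n\le C\big(\beta/\sqrt n+\sqrt n\,\E|X''|/\varsigma\big).
\]
This is trivial if $\beta/\sqrt n>1/4$. Otherwise let $t=\varsigma\sqrt n/2$. The convex function that equals $y^2$ on $[-1,1]$ and $2|y|-1$ elsewhere lies between $y^2-|y|^3$ and $2q(y)$. Jensen's inequality, conditionally on $X'$, therefore gives $nQ(t)\ge(4-8\beta/\sqrt n)/2\ge1$, so $b_n\ge t$. The claim now follows from $\rho(y+y')\le8(|y|^3+|y'|)$.

Consequently $\delta_n\le Cn^{-1/2}+Cc_1\eps/x^2$ for $n\le N$, and $\delta_n\le Cn^{-1/4}$ for $n>N$. For $n\le N$ we have $d_n\ge\eps/x^2$. Taking $C_0$ large and $c_1$ small gives $\delta_n\le d_n$ for all $n$.

\paragraph{Comparing scales with and without an atom.}
Draw $\omega$ uniformly at random, and generate the data as $X_i=Y_i+\sum_l\omega_lA_l\chi_{il}$. Use the estimator in (iii) with starting time $m=\Gamma$. Put $h=3\kappa/x$ and
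\[
\bar E=\bigcup_{j\le M}\{\omega_j=1,\ \Theta_{k_j}<-x\},\qquad\bar F=\bigcup_{j\le M}\{\omega_j=0,\ \Theta_{k_j}<-x+h\}.
\]
We shall prove that
\begin{equation}\label{eq:cmp}
\PP(\bar E)\ge e^{-2\kappa}\,\PP(\bar F\setminus\bar E)-o(1).
\end{equation}

Let $X_i^{[j]}$ be $X_i$ with the terms $l>j$ removed. Let $(\theta_j,u_j)$ be the value of $(\hat\theta_{k_j},s_{k_j})$ computed from $(X_i^{[j]})_{i\le k_j}$. Let $(\theta^0_j,u^0_j)$ be its value computed from $(X_i^{[j-1]})_{i\le k_j}$. Define
\begin{align*}
E_j&=\{\omega_j=1,\ \theta_j-\mu_j<-xu_j\},\\
F_j&=\{\omega_j=0,\ \theta_j-\mu_j-\Delta_j/2<(-x+h)u_j\},\\
K_j&=\{\theta^0_j-\mu_{j-1}-\Delta_j<-xu_j^0\},
\end{align*}
and let $G_j$ be the event that no $E_i$ or $F_i$ with $i<j$ occurs.

Except with probability $\sum_lk_{l-1}p_l\le M/\Gamma$, we have $X_i=X_i^{[j]}$ for all $j$ and all $i\le k_j$. In that case, \eqref{eq:mu} shows that $\bigcup_jE_j\subset\bar E$ and $\bar F\subset\bigcup_jF_j$.

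The event $G_j\cap K_j$ is independent of $\omega_j$ and $(\chi_{ij})_i$. If $\omega_j=1$ and $\chi_{ij}=0$ for all $i\le k_j$, then $K_j$ implies $E_j$. Since $(1-p_j)^{k_j}\ge e^{-2\kappa}$,
\[
\PP(E_j\cap G_j)\ge\tfrac12e^{-2\kappa}\,\PP(K_j\cap G_j).
\]
On the other hand, $F_j$ implies $K_j$ unless $hu_j^0>\Delta_j/2$, that is, unless $u_j^0>2K\varsigma_j/\sqrt{k_j}$. By the width restriction, this exception requires the sample variance of $(X_i^{[j-1]})_{i\le k_j}$ to exceed $4\varsigma_j^2$. Given $\omega$, these variables have variance $\varsigma_j^2$ and, for large $x$, fourth central moment at most $Ck_{j-1}\varsigma_j^4$. By Chebyshev's inequality, the exception has probability at most $C/\Gamma$. Hence
\[
\PP(F_j\cap G_j)\le\tfrac12\PP(K_j\cap G_j)+C/\Gamma .
\]
The events $E_j\cap G_j$ are disjoint, and the events $F_j\cap G_j$ cover $\bigcup_jF_j\setminus\bigcup_jE_j$. Summing the last two displays over $j$ proves \eqref{eq:cmp}.

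\paragraph{The contradiction.}
Given $\omega$, both $\bar E$ and $\bar E\cup\bar F$ are crossing events for deterministic boundaries under $P_\omega\in\Pc_d$. By (iii), their conditional probabilities are within $o(1)$ of the Gaussian ones, uniformly in $\omega$.

We have $\Pb(x-h)/\Pb(x)\to e^{3\kappa}$. Therefore $\Pb(x)\sum_j\omega_j\to\lambda$ and $\Pb(x-h)\sum_j(1-\omega_j)\to\lambda e^{3\kappa}$ in probability, and both sums are bounded. Lemma \ref{lem:gauss}(c) gives
\[
\PP(\bar E)\le\lambda+o(1),\qquad\PP(\bar F\setminus\bar E)\ge\lambda e^{3\kappa}-\tfrac12\lambda^2(1+e^{3\kappa})^2-o(1).
\]
For $\lambda$ small enough, these bounds contradict \eqref{eq:cmp}. \qed

\section{Summary \& discussion}

The uniform strong law holds exactly under uniform integrability \cite{wlr}. We have found the corresponding condition for the inference built on it. Gaussian sequential designs are uniformly accurate for Student's statistic exactly under \eqref{eq:crit}. On the families $\Pc_d$, no estimator of comparable precision needs less.

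The exponent $1/20$ in Theorem \ref{thm:main}(i) has not been optimized, and we make no claim that it is sharp. The results concern real-valued i.i.d.\ data. It would be useful to know the exact conditions for Hotelling's statistic and for adaptively collected observations.

\end{document}
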